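\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\act}{\mathbin{\vartriangleleft}}
\newcommand{\cupp}{\mathord{\cup}}
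\newcommand{\capp}{\mathord{\cap}}

\title{The module embedding theorem via Jones projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coles, Huston, Penneys, and Srinivas used towers of algebras to embed a finite depth subfactor planar algebra in the graph planar algebra of the fusion graph of any of its cyclic modules.
We give a short proof of their theorem.
We show that a map of shaded planar algebras commutes with all tangles once it is a homomorphism of towers which preserves the Jones projections and the inclusion of one tower in the other.
For a module action these conditions hold by inspection.
The same criterion identifies the relative commutant planar algebra with the graph planar algebra, and shows that the embedding is independent of all choices.
\end{abstract}

\section{Introduction}

Graph planar algebras \cite{Jon00} are the usual place to look for a subfactor planar algebra \cite{Jon99}, since their box spaces are explicit enough that generators can be found by solving equations.
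The extended Haagerup subfactor was constructed in this way \cite{BMPS12}.
Embedding theorems guarantee a solution whenever the planar algebra exists, so they can also prove nonexistence \cite{Liu15}.
Several such theorems are known:
\begin{itemize}
\item
Jones and Penneys \cite{JP11} treated the principal graph in finite depth, using towers of algebras.
Morrison and Walker \cite{MW10} gave a construction without towers which allows infinite depth.
\item
Grossman, Morrison, Penneys, Peters, and Snyder \cite{GMPPS18} used tensor categories to treat the fusion graph of any pivotal module in finite depth, and proved a converse.
\item
Coles, Huston, Penneys, and Srinivas \cite{CHPS18} obtained the module embedding from towers of algebras, and showed that it does not depend on the choices involved.
\item
Chen \cite{Che20} extended the module embedding to infinite depth, and Copeland and Edie-Michell \cite{CEM23} extended it to oriented planar algebras.
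\end{itemize}

The embedding attached to a module is easy to write down: it is $x\mapsto\id\act x$.
The work lies in showing that it commutes with tangles.
In the towers approach, one checks a generating set of tangles which includes left capping.
This is a sum over a Pimsner-Popa basis, and it is treated separately for the embedding, for the isomorphism with the graph planar algebra, and for the shift and compression isomorphisms which give invariance.
In the categorical approach, one equips the endofunctors of the module with a unitary dual functor \cite{Pen18}, identifies the resulting planar algebra, and shows that the action is a pivotal functor.

The following criterion makes all of these verifications unnecessary.
We write $I$ for a vertical string, $\otimes$ for horizontal juxtaposition, and $E_n$ for the $n$-th Temperley-Lieb generator, which is $d$ times the $n$-th Jones projection.

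\begin{thmalpha}
\label{thm:Criterion}
Let $\cQ_\bullet$ and $\cP_\bullet$ be shaded planar algebras with the same modulus $d>0$.
Suppose the linear maps $\Phi:\cQ_{n,\pm}\to\cP_{n,\pm}$, $n\geq0$, satisfy:
\begin{enumerate}[label={\rm(T\arabic*)}]
\item\label{T:Algebra}
each $\Phi:\cQ_{n,+}\to\cP_{n,+}$ is a unital algebra homomorphism,
\item\label{T:Inclusions}
$\Phi(x\otimes I)=\Phi(x)\otimes I$ for $x\in\cQ_{n,+}$, and $\Phi(I\otimes y)=I\otimes\Phi(y)$ for $y\in\cQ_{n,-}$, and
\item\label{T:Jones}
$\Phi(E_n)=E_n$ in $\cP_{n+1,+}$ for $n\geq1$.
\end{enumerate}
Then $\Phi$ commutes with every shaded planar tangle.
\end{thmalpha}

We call such a $\Phi$ a \emph{tower map}.
Thus the two capping hypotheses in the criterion used in \cite{JP11,CHPS18} are redundant.
The proof uses only isotopy and the removal of closed loops.

Now let $\cQ_\bullet$ be a subfactor planar algebra, $\cC$ its category of projections, and $X\in\cC$ the unshaded-shaded strand.
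Let $\cM$ be a nonzero pivotal right $\cC$-module $\Cstar$ category, and let $\cG_\bullet$ be the graph planar algebra of its fusion graph $\Gamma$ with respect to $X$.
For an even object $c\in\cM$, put $c[n]:=c\act(X\otimes\overline X\otimes\cdots)$, with $n$ alternating factors.
A simple even object $m$ gives a tower of tracial algebras $M_n:=\End(m[n])$ with projections $e_n:=d^{-1}\id_m\act E_n$.
We call $r\geq0$ \emph{standard} if $M_{2r+2}$ is spanned by $M_{2r+1}e_{2r+1}M_{2r+1}$.

\begin{thmalpha}[Module embedding]
\label{thm:Embedding}
\mbox{}
\begin{enumerate}[label={\rm(\arabic*)}]
\item
Writing $\id_u\act x$ as a matrix in a basis of paths, for each vertex $u$ of $\Gamma$, defines a planar $\dag$-algebra embedding $\Psi:\cQ_\bullet\hookrightarrow\cG_\bullet$.
\item
Suppose $\cQ_\bullet$ has finite depth, $\cM$ is indecomposable, and $m$ is simple and even.
Then all large $r$ are standard.
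For any standard $r$, the inclusion $M_{2r}\subset M_{2r+1}$ is strongly Markov with Jones tower $(M_{2r+n})_{n\geq0}$.
If $\cP_\bullet$ is its canonical relative commutant planar algebra, then
\[
\Phi(x):=\id_{m[2r]}\act x\quad(x\in\cQ_{n,+}),
\qquad
\Phi(y):=\id_{m[2r+1]}\act y\quad(y\in\cQ_{n,-})
\]
defines a planar $\dag$-algebra embedding $\cQ_\bullet\hookrightarrow\cP_\bullet$.
Moreover, $\Phi=\Theta\circ\Psi$ for a planar $\dag$-algebra isomorphism $\Theta:\cG_\bullet\to\cP_\bullet$.
\item
Up to a planar $\dag$-automorphism of $\cG_\bullet$, the embedding into $\cG_\bullet$ is independent of all choices.
\end{enumerate}
\end{thmalpha}

This contains \cite[Thm.~C]{CHPS18}, its corollary on graph planar algebras, and the invariance statement of \cite[\S5.2]{CHPS18}.
Part (1) also covers infinite depth.
We do not treat the converse proved in \cite{GMPPS18}.

We prove Theorem \ref{thm:Criterion} in \S\ref{sec:Morphisms}, set up path bases in \S\ref{sec:Modules}, and prove Theorem \ref{thm:Embedding} in \S\ref{sec:Embedding}.
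From the literature we take the constructions of $\cC$, $\cG_\bullet$, and $\cP_\bullet$, which are needed to state the theorem, and two elementary facts about diagrams recalled in \S\ref{sec:Conventions}.
In particular, we prove the isomorphism $\cG_\bullet\cong\cP_\bullet$ rather than quoting it from \cite{JP11}.

Several ingredients come from earlier work.
For isomorphisms of subfactor planar algebras, Theorem \ref{thm:Criterion} is essentially the fact that the standard invariant determines the planar algebra \cite{Jon99,KS04}.
Its mechanism is visible in Popa's axioms \cite{Pop95}, where the Jones projections implement both families of conditional expectations.
Equation \eqref{eq:Shift} below is the relation satisfied by the 2-shift of \cite{Bis97,Che20}, and padding with cups and caps is used for another purpose in \cite[\S3.4]{CHPS18}.
The description of $\cG_\bullet$ by natural transformations is from \cite{GMPPS18}.
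Our bases are a form of the path model of Ocneanu and Sunder (see \cite{GHJ89}) and of the bases used in \cite{DY15}, and Lemma \ref{lem:JonesTower} is the usual argument for recognizing a basic construction.
Our contribution is the direct proof of Theorem \ref{thm:Criterion} with no traces, positivity, or connectedness, and its use in place of the verifications described above.

\section{Morphisms of shaded planar algebras}
\label{sec:Morphisms}

We fix notation for diagrams and then prove Theorem \ref{thm:Criterion}.

\subsection{Boxes and strings}
\label{sec:Conventions}

Our shaded planar algebras are unital, and have \emph{modulus} $d>0$, meaning that a closed loop of either shading counts for $d$.
Boxes are rectangles with the $\star$ on the left.
An element of $\cP_{n,\pm}$ normally has $n$ strings at the bottom and $n$ at the top.
When we draw it with $k$ strings at the bottom and $l=2n-k$ at the top, we write $f:k\to l$.
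The product $fg$ stacks $f$ on top of $g$, and $f\otimes g$ places $f$ to the left of $g$.
We write $I_k$ for $k$ vertical strings, $\cupp:0\to2$ for a cup, and $\capp:2\to0$ for a cap, with shadings determined by context.
Thus $E_n=I_{n-1}\otimes\cupp\capp\in\cP_{n+1,+}$, and
\[
\capp\cupp=d,
\qquad
(\capp\otimes I)(I\otimes\cupp)=I=(I\otimes\capp)(\cupp\otimes I).
\]
The map $f\mapsto I\otimes f$ is injective, since closing up the new string gives $df$.

A \emph{Temperley-Lieb diagram} is a tangle with no input boxes and no closed loops.
We use two standard facts.
\begin{enumerate}[label={\rm(D\arabic*)}]
\item\label{D:Slices}
Every tangle is isotopic to a vertical stack of \emph{slices}, each of which is either a Temperley-Lieb diagram $k\to l$, or a single input box in its normal position with vertical strings on either side \cite{Jon99}.
(Turn the boxes upright, and move the boxes and the extrema of the strings to distinct heights.)
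\item\label{D:TL}
Every Temperley-Lieb diagram $n\to n$ which is unshaded on the left is a possibly empty product of the diagrams $E_i\otimes I_{n-i-1}$ with $1\leq i<n$ \cite{Kau90}.
\end{enumerate}

\subsection{Tower maps are planar}

\begin{proof}[Proof of Theorem \ref{thm:Criterion}]
By \ref{T:Algebra}--\ref{T:Jones} and \ref{D:TL}, $\Phi$ sends each Temperley-Lieb diagram in $\cQ_{n,+}$ to the same diagram in $\cP_{n,+}$.

\medskip\noindent\underline{Step 1:}
We show that $\Phi(I\otimes x)=I\otimes\Phi(x)$ also holds for $x\in\cQ_{n,+}$.
Let $W:=\cupp\otimes I_n\otimes\capp$, a Temperley-Lieb diagram of type $(n+2,+)$.
In any shaded planar algebra, sliding $x$ along the through strings of $W$ gives
\begin{equation}
\label{eq:Shift}
(I_2\otimes x)\,W=W\,(x\otimes I_2).
\end{equation}
Applying $\Phi$ to \eqref{eq:Shift}, and then using \eqref{eq:Shift} in $\cP_\bullet$, we get
\[
\bigl(I\otimes\Phi(I\otimes x)\bigr)W=W\bigl(\Phi(x)\otimes I_2\bigr)=\bigl(I_2\otimes\Phi(x)\bigr)W.
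\]
So the difference $y:=\Phi(I\otimes x)-I\otimes\Phi(x)$ satisfies
\[
0=(I\otimes y)\,W=\;
\begin{tikzpicture}[baseline=-.1cm]
\draw (-.6,.7) -- (-.6,-.25) arc (-180:0:.2);
\draw (0,.25) -- (0,.7);
\draw (.2,-.25) -- (.2,-.7);
\draw (.7,-.7) arc (180:0:.2);
\draw[thick,rounded corners=3pt,fill=white] (-.4,-.25) rectangle (.4,.25);
\node at (0,0) {$y$};
\node at (.42,.52) {\scriptsize $n{+}1$};
\node at (.37,-.5) {\scriptsize $n$};
\end{tikzpicture}\;.
\]
Closing the cap into a loop and bending the leftmost string back down turns this diagram into $dy$.
Hence $y=0$.
Combining this with \ref{T:Inclusions}, we see that
\begin{equation}
\label{eq:AddStrings}
\Phi(I_i\otimes x\otimes I_j)=I_i\otimes\Phi(x)\otimes I_j
\end{equation}
for $x\in\cQ_{n,\pm}$, whenever the leftmost region is unshaded.

\medskip\noindent\underline{Step 2:}
Let $T$ be a tangle, and let $\mathbf x$ be a tuple of inputs from $\cQ_\bullet$.
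We show that $\Phi(T(\mathbf x))=T(\Phi\mathbf x)$.
By \ref{T:Inclusions} and the injectivity of $I\otimes-$, we may replace $T$ by $I\otimes T$ if necessary, and so assume the output has type $(n,+)$.
Write $T=S_1\cdots S_\ell$ as in \ref{D:Slices}.
We pad the slices to a common width, so that they lie in a single algebra.

Choose $N\equiv n\pmod 2$ at least as large as the number of strings at the top or bottom of any slice.
For $k\leq N$ with $k\equiv N\pmod 2$, let
\[
U_k:=d^{-(N-k)/4}\,I_k\otimes\cupp^{\otimes(N-k)/2}:k\to N,
\]
and let $U_k^\dag:N\to k$ be its mirror image, so that $U_k^\dag U_k=I_k$.
For $f:k\to l$ in either planar algebra, put $\widehat f:=U_lfU_k^\dag$, which has type $(N,+)$.
Then $\widehat{fg}=\widehat f\,\widehat g$, and $\widehat f$ determines $f=U_l^\dag\widehat fU_k$.

For $z\in\cQ_{k,+}$ we have $\widehat z=(z\otimes I_{N-k})U_kU_k^\dag$, and $U_kU_k^\dag$ is a multiple of a Temperley-Lieb diagram.
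Therefore
\begin{equation}
\label{eq:Hat}
\Phi(\widehat z)=\widehat{\Phi(z)}.
\end{equation}
It follows that $\Phi$ sends $\widehat{S_i(\mathbf x)}$ to $\widehat{S_i(\Phi\mathbf x)}$ for every slice.
Indeed, if $S_i$ contains a box, this is \eqref{eq:Hat} and \eqref{eq:AddStrings}.
If not, $\widehat{S_i}$ is a multiple of a Temperley-Lieb diagram.
Since $\Phi$ is multiplicative on $\cQ_{N,+}$,
\[
\widehat{\Phi(T(\mathbf x))}
=\Phi\bigl(\widehat{T(\mathbf x)}\bigr)
=\prod_{i=1}^\ell\Phi\bigl(\widehat{S_i(\mathbf x)}\bigr)
=\prod_{i=1}^\ell\widehat{S_i(\Phi\mathbf x)}
=\widehat{T(\Phi\mathbf x)}.
\]
Removing the hats finishes the proof.
\end{proof}

\begin{cor}
\label{cor:Injective}
Let $\cQ_\bullet$ be a subfactor planar algebra, and let $\cP_\bullet$ be a planar $\dag$-algebra of the same modulus with $\cP_{0,\pm}\neq0$.
Every $\dag$-preserving tower map $\Phi:\cQ_\bullet\to\cP_\bullet$ is a planar $\dag$-algebra embedding.
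\end{cor}
\begin{proof}
Only injectivity remains.
The closure of $x^\dag x$ is $\langle x,x\rangle$ times the empty diagram, which is nonzero in $\cP_\bullet$.
So $\Phi(x)=0$ forces $\langle x,x\rangle=0$, and $x=0$.
\end{proof}

\section{Modules and their graph planar algebras}
\label{sec:Modules}

In this section we expand a cup in a basis of paths on the fusion graph.
This is the only calculation in the article which involves the vertex weights.

\subsection{Pivotal module categories}

Let $\cQ_\bullet$ be a subfactor planar algebra of modulus $d$.
Its category of projections $\cC$ has unit $1_+\oplus1_-$, given by the unshaded and shaded empty diagrams, and is generated by the strand $X=1_+\otimes X\otimes1_-$.
The morphisms between alternating tensor products of $X$ and $\overline X$ are the boxes $f:k\to l$ of $\cQ_\bullet$, and $\cupp^\dag=\capp$.

Let $\cM$ be a nonzero right $\cC$-module $\Cstar$ category which is semisimple, so each object is a finite orthogonal direct sum of simples.
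As usual, we suppress the unitary associators and unitors.
We have $\cM=\cM_+\oplus\cM_-$, where $\cM_\pm:=\cM\act1_\pm$ consists of the \emph{even} and \emph{odd} objects respectively.
For $c\in\cM_\pm$, let $c[n]$ be the result of acting on $c$ by $n$ alternating strands, starting with $X$ if $c$ is even and with $\overline X$ if $c$ is odd.
Thus $c[k][n]=c[k+n]$.
For $f\in\End(c[1])$, put
\[
\tau(f):=(\id_c\act\capp)(f\act I)(\id_c\act\cupp)\in\End(c).
\]

\begin{defn}[\cite{Sch13,GMPPS18}]
The module $\cM$ is \emph{pivotal} if it is equipped with linear functionals $\Tr_c$ on the algebras $\End(c)$ such that:
\begin{enumerate}[label={\rm(Tr\arabic*)}]
\item\label{Tr:Cyclic}
$\Tr_b(gf)=\Tr_c(fg)$ for $f:b\to c$ and $g:c\to b$,
\item\label{Tr:Positive}
$\Tr_b(f^\dag f)>0$ for nonzero $f:b\to c$, and
\item\label{Tr:Partial}
$\Tr_{c[1]}(f)=\Tr_c(\tau(f))$ for $c\in\cM_\pm$ and $f\in\End(c[1])$.
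\end{enumerate}
The last axiom is usually stated for all objects of $\cC$, but we only need it for one strand.
\end{defn}

From now on $\cM$ is pivotal.
For objects $b,c$ of opposite parity and $t:b\to c[1]$, we bend the strand of $t^\dag$ to define
\[
t^\flat:=(t^\dag\act I)(\id_c\act\cupp):c\to b[1].
\]
The zig-zag relation gives $t^{\flat\flat}=t$, so $\flat$ is a conjugate-linear bijection.
For $s,t:b\to c[1]$ we have $(s^\flat)^\dag t^\flat=\tau(st^\dag)$, so \ref{Tr:Partial} and \ref{Tr:Cyclic} give
\begin{equation}
\label{eq:Bend}
\Tr_c\bigl((s^\flat)^\dag t^\flat\bigr)=\Tr_b(t^\dag s).
\end{equation}

\subsection{Path bases}
\label{sec:Paths}

Let $V_\pm$ be a set of representatives for the simple objects of $\cM_\pm$.
The \emph{fusion graph} $\Gamma$ has vertex set $V_+\amalg V_-$, with $\dim\cM(v\to u[1])$ edges between $u\in V_+$ and $v\in V_-$.
Put $\mu(v):=\Tr_v(\id_v)>0$.
Edges may be traversed in both directions.
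For an oriented edge $\varepsilon:u\to v$, we write $\bar\varepsilon$ for its reverse and set $w(\varepsilon):=\sqrt{\mu(v)/\mu(u)}$.

The space $\cM(v\to u[1])$ has the inner product given by $\langle s|t\rangle\,\id_v=s^\dag t$.
For $u$ even and $v$ odd, choose an orthonormal basis $(t_\varepsilon)$ indexed by the edges $\varepsilon:u\to v$, and define $t_{\bar\varepsilon}$ by
\begin{equation}
\label{eq:Reverse}
t_\varepsilon^\flat=w(\varepsilon)\,t_{\bar\varepsilon}.
\end{equation}
Equation \eqref{eq:Bend} says that $\mu(u)\langle s^\flat|t^\flat\rangle=\mu(v)\langle t|s\rangle$, so the $t_{\bar\varepsilon}$ form an orthonormal basis of $\cM(u\to v[1])$.
Applying $\flat$ shows that \eqref{eq:Reverse} holds for edges of both orientations.

For a path $p$ of length $n$ from $u$ to $v$, define $t_p:v\to u[n]$ by $t_p:=\id_u$ if $n=0$, and by the rule $t_{pq}=(t_p\act I_{|q|})\,t_q$ for concatenations.
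There are finitely many paths of length $n$ starting at $u$, and as $p,q$ range over them,
\begin{equation}
\label{eq:Orthonormal}
t_p^\dag t_q=\delta_{p,q}\,\id,
\qquad
\sum_pt_pt_p^\dag=\id_{u[n]}.
\end{equation}
This is semisimplicity when $n=1$, and follows by induction in general.
Summing over the edges $\varepsilon$ which leave $u$, we obtain
\begin{equation}
\label{eq:Cup}
\id_u\act\cupp
=\sum_\varepsilon(t_\varepsilon t_\varepsilon^\dag\act I)(\id_u\act\cupp)
=\sum_\varepsilon(t_\varepsilon\act I)\,t_\varepsilon^\flat
=\sum_\varepsilon w(\varepsilon)\,t_{\varepsilon\bar\varepsilon}.
\end{equation}
Since $\capp\cupp=d$, it follows that $\sum_\varepsilon w(\varepsilon)^2=d$.
That is, $\mu$ is a positive eigenvector of $\Gamma$ with eigenvalue $d$.
When $\Gamma$ is finite and connected, $\mu$ is therefore its Frobenius-Perron vector.

\subsection{The graph planar algebra}

Jones \cite{Jon00} associates to $(\Gamma,\mu)$ a shaded planar $\dag$-algebra $\cG_\bullet$ of modulus $d$.
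We use only the following part of its description.
The space $\cG_{n,\pm}$ consists of the matrices $f=(f_{p,q})$ indexed by paths of length $n$ starting in $V_\pm$, where $f_{p,q}=0$ unless $p$ and $q$ have the same source and the same target.\footnote{For infinite $\Gamma$ we allow all such matrices; the sums defining the action of tangles are finite because $\Gamma$ is locally finite. The image of $\Psi$ consists of bounded matrices, since $\|\id_u\act x\|\leq\|x\|$.}
Moreover:
\begin{enumerate}[label={\rm(G\arabic*)}]
\item\label{G:Algebra}
the product and $\dag$ are the product and adjoint of matrices,
\item\label{G:Inclusions}
$(f\otimes I)_{p\varepsilon,q\eta}=\delta_{\varepsilon,\eta}f_{p,q}$ and $(I\otimes f)_{\varepsilon p,\eta q}=\delta_{\varepsilon,\eta}f_{p,q}$, and
\item\label{G:Jones}
the nonzero entries of $\cupp\capp\in\cG_{2,\pm}$ are $(\cupp\capp)_{\varepsilon\bar\varepsilon,\eta\bar\eta}=w(\varepsilon)w(\eta)$, for edges $\varepsilon,\eta$ with the same source.
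\end{enumerate}

Let $\cN_{n,\pm}$ be the $\dag$-algebra of \emph{natural families}, i.e., families of morphisms $f(c)\in\End(c[n])$ for $c\in\cM_\pm$ such that
\[
f(c)\,(s\act I_n)=(s\act I_n)\,f(b)\qquad\text{for all }s:b\to c.
\]
Any choice of $f(u)$ for $u\in V_\pm$ extends uniquely to a natural family.
Indeed, write $\id_c=\sum_is_is_i^\dag$ for isometries $s_i:u_i\to c$ with $u_i\in V_\pm$.
We must set $f(c)=\sum_i(s_i\act I_n)f(u_i)(s_i^\dag\act I_n)$, and this is natural because a morphism between vertices is zero or a scalar.

\begin{lem}
\label{lem:PathModel}
The formula $f(u):=\sum_{p,q}f_{p,q}\,t_pt_q^\dag$, summed over paths from $u$ with a common target, defines $\dag$-algebra isomorphisms $\cG_{n,\pm}\cong\cN_{n,\pm}$.
Under these isomorphisms,
\[
(f\otimes I)(c)=f(c)\act I,
\qquad
(I\otimes f)(c)=f(c[1]),
\qquad
E_n(c)=\id_c\act E_n
\]
for all $c$ of the appropriate parity.
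\end{lem}
\begin{proof}
By \eqref{eq:Orthonormal}, the $t_pt_q^\dag$ form a system of matrix units spanning $\End(u[n])$.
With \ref{G:Algebra}, this proves the first claim.
Both sides of each identity are natural in $c$, so we may take $c=u$ to be a vertex.
By \ref{G:Inclusions}, \eqref{eq:Orthonormal}, and naturality,
\begin{align*}
(f\otimes I)(u)&=\sum_{p,q,\varepsilon}f_{p,q}\,(t_p\act I)\,t_\varepsilon t_\varepsilon^\dag\,(t_q^\dag\act I)=f(u)\act I,\\
(I\otimes f)(u)&=\sum_{v}\sum_{\varepsilon:u\to v}(t_\varepsilon\act I_n)\,f(v)\,(t_\varepsilon^\dag\act I_n)=f(u[1]).
\end{align*}
Comparing \ref{G:Jones} with \eqref{eq:Cup} gives $(\cupp\capp)(u)=\id_u\act\cupp\capp$ for vertices of both parities, and hence for all $c\in\cM_\pm$.
The second identity then gives $E_n(c)=(\cupp\capp)(c[n-1])=\id_c\act E_n$.
\end{proof}

\section{The module embedding theorem}
\label{sec:Embedding}

Each map in Theorem \ref{thm:Embedding} will now be seen to be a tower map.

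\subsection{The embedding into the graph planar algebra}

\begin{proof}[Proof of Theorem \ref{thm:Embedding}(1)]
For $x\in\cQ_{n,\pm}$, the family $\Psi(x)(c):=\id_c\act x$ is natural because $\act$ is a bifunctor.
By Lemma \ref{lem:PathModel}, it is an element of $\cG_{n,\pm}$.
Explicitly, for paths $p,q$ from $u$ to $v$,
\[
\Psi(x)_{p,q}\,\id_v=t_p^\dag\,(\id_u\act x)\,t_q.
\]
Each $\Psi:\cQ_{n,\pm}\to\cG_{n,\pm}$ is a unital $\dag$-algebra map.
Since
\begin{equation}
\label{eq:Action}
\id_c\act(x\otimes I)=(\id_c\act x)\act I
\qquad\text{and}\qquad
\id_c\act(I\otimes y)=\id_{c[1]}\act y,
\end{equation}
the three identities of Lemma \ref{lem:PathModel} give \ref{T:Inclusions} and \ref{T:Jones}.
Every vertex has a neighbor, as $\sum_\varepsilon w(\varepsilon)^2=d$, so $\cG_{0,\pm}\neq0$.
Now apply Corollary \ref{cor:Injective}.
\end{proof}

The modules $1_+\otimes\cC$ and $1_-\otimes\cC$, with the spherical trace, give the embeddings for the principal graph and the dual principal graph.

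\begin{rem}
The theorem is also phrased in \cite{CHPS18} for a connected right planar module $(\cM_k)_{k\geq0}$, whose fusion graph is that of its category of projections.
This formulation is included in ours.
In that category, $\act$ is juxtaposition and $\Tr$ closes all strings to the right, so \ref{Tr:Partial} holds by definition.
The padding $f\mapsto\widehat f$ preserves composition, $\dag$, and $\Tr$, and identifies morphism spaces with corners of the finite dimensional tracial von Neumann algebras $\cM_N$.
After adding direct sums, we thus have a semisimple $\Cstar$ category satisfying \ref{Tr:Cyclic} and \ref{Tr:Positive}.
It is generated as a module by the simple object $m=1\in\cM_0$, and $M_k=\cM_k$.
\end{rem}

\subsection{The embedding into the relative commutant planar algebra}

Let $A_0\subset(A_1,\tr)$ be an inclusion of finite dimensional tracial von Neumann algebras, with basic construction $A_2=\langle A_1,e\rangle$.
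It is \emph{strongly Markov of index $d^2$} if $A_2=A_1eA_1$ (taking linear spans) and the trace $xey\mapsto d^{-2}\tr(xy)$ extends $\tr$.
Iterating then gives the Jones tower $(A_n)_{n\geq0}$.
The \emph{canonical relative commutant planar algebra} \cite[Thm.~2.50]{JP11} is a planar $\dag$-algebra $\cP_\bullet$ of modulus $d$, of which we use only these properties:
\begin{enumerate}[label={\rm(P\arabic*)}]
\item\label{P:Algebra}
$\cP_{n,+}=A_0'\cap A_n$ and $\cP_{n,-}=A_1'\cap A_{n+1}$ as $\dag$-algebras,
\item\label{P:Inclusions}
the maps $-\otimes I:\cP_{n,+}\to\cP_{n+1,+}$ and $I\otimes-:\cP_{n,-}\to\cP_{n+1,+}$ are the inclusions, and
\item\label{P:Jones}
$E_n$ is $d$ times the Jones projection for $A_{n-1}\subset A_n$.
\end{enumerate}
By Theorem \ref{thm:Criterion} applied to the identity maps, these properties determine $\cP_\bullet$.

Suppose now that $\cQ_\bullet$ has finite depth, $\cM$ is indecomposable, and $m\in V_+$.
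Then $\Gamma$ is connected, since $X$ generates $\cC$.
It is also finite, since each vertex is a summand of $m\act Y$ for one of the finitely many simples $Y$ of $\cC$.
We include $M_n=\End(m[n])$ in $M_{n+1}$ by $x\mapsto x\act I$.
As $\tau(x\act I)=dx$, the faithful tracial states $\tr:=d^{-n}\mu(m)^{-1}\Tr_{m[n]}$ are compatible with these inclusions.

\begin{lem}
\label{lem:JonesTower}
The integer $r$ is standard if and only if every even vertex is a summand of $m[2r]$, and this holds for all large $r$.
In this case every odd vertex is a summand of $m[2r+1]$, and $M_{2r}\subset M_{2r+1}$ is strongly Markov of index $d^2$, with Jones tower $(M_{2r+n})_{n\geq0}$ and Jones projections $(e_{2r+n})_{n\geq1}$.
\end{lem}
\begin{proof}
Let $n\geq1$.
The map $\bbE_n:=d^{-1}\tau:M_n\to M_{n-1}$ is $M_{n-1}$-bilinear and preserves $\tr$ by \ref{Tr:Partial}, so it is the trace-preserving conditional expectation.
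Put $\kappa:=\id_{m[n-1]}\act\cupp$, so that $e_n=d^{-1}\kappa\kappa^\dag$.
For $x\in M_n$ we have $\kappa^\dag x\kappa=\tau(x)$, and $\tau(\kappa\kappa^\dag)=1$ by the zig-zag relation.
Hence
\begin{equation}
\label{eq:Markov}
e_nxe_n=\bbE_n(x)e_n,
\qquad
\tr(xe_n)=d^{-2}\tr(x).
\end{equation}
For $z\in M_{n+1}$, surjectivity of $\flat$ gives $z\kappa=x^\flat=x^\dag\kappa$ for some $x\in M_n$.
So $M_{n+1}e_n=M_ne_n$, and $M_ne_nM_n$ is the ideal of $M_{n+1}$ generated by $e_n$.

The simple summands of $M_n$ are indexed by the set $V(n)$ of vertices occurring in $m[n]$, which by \eqref{eq:Orthonormal} are the endpoints of the paths of length $n$ from $m$.
Since $e_n$ projects onto a copy of $m[n-1]$, we have $M_{n+1}=M_ne_nM_n$ if and only if $V(n+1)=V(n-1)$.
As $\Gamma$ is connected, this means that $V(n-1)$ is all of $V_+$ or all of $V_-$.
Once this holds, it holds for all larger $n$, and it does eventually hold because $\Gamma$ is finite.

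For such $n$, left multiplication on $M_{n+1}e_n$ is a faithful representation of $M_{n+1}$.
By \eqref{eq:Markov}, $x\mapsto d\,xe_n$ is a unitary from $L^2(M_n)$ onto $M_{n+1}e_n$, under which $M_n$ acts by left multiplication and $e_n$ acts as $\bbE_n$.
So $M_{n+1}$ is the basic construction of $M_{n-1}\subset M_n$, and its trace is the required one by \eqref{eq:Markov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Embedding}(2)]
Let $r$ be standard, and put $a:=m[2r]$.
By Lemma \ref{lem:JonesTower}, $\cP_\bullet$ is built from the tower $A_n=\End(a[n])$, and its $n$-th Temperley-Lieb generator is $d\,e_{2r+n}=\id_a\act E_n$.
Since $\act$ is a bifunctor, $\Phi(x)=\id_a\act x$ commutes with $A_0$, and $\Phi(y)=\id_{a[1]}\act y$ commutes with $A_1$.
Thus $\Phi$ consists of unital $\dag$-algebra maps $\cQ_{n,\pm}\to\cP_{n,\pm}$ which preserve the $E_n$.
Condition \ref{T:Inclusions} is \eqref{eq:Action} with $c=a$.
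By Corollary \ref{cor:Injective}, $\Phi$ is a planar $\dag$-algebra embedding.

Next, define $\Theta(f):=f(a)$ for $f\in\cG_{n,+}$ and $\Theta(f):=f(a[1])$ for $f\in\cG_{n,-}$.
These lie in $\cP_{n,\pm}$ by naturality, and $\Phi=\Theta\circ\Psi$ by definition.
Lemma \ref{lem:PathModel} with $c=a$ says that $\Theta$ is a $\dag$-preserving tower map, so it is planar by Theorem \ref{thm:Criterion}.

To see that $\Theta$ is bijective, let $c$ be $a$ or $a[1]$.
By Lemma \ref{lem:JonesTower}, we may choose an isometry $s_u:u\to c$ for every vertex $u$ of the same parity as $c$.
If $f(c)=z$, naturality forces
\[
f(u)=(s_u^\dag\act I_n)\,z\,(s_u\act I_n),
\]
so $\Theta$ is injective.
Conversely, given $z\in\End(c[n])$ commuting with $\End(c)\act I_n$, define $f$ by this formula.
Any $s:u\to c$ equals $(ss_u^\dag)s_u$ with $ss_u^\dag\in\End(c)$, so
\[
z\,(s\act I_n)=(ss_u^\dag\act I_n)\,z\,(s_u\act I_n)=(s\act I_n)\,f(u)=f(c)\,(s\act I_n).
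\]
Since $c$ is a direct sum of vertices, $z=f(c)$.
\end{proof}

\subsection{Invariance of the embedding}

\begin{proof}[Proof of Theorem \ref{thm:Embedding}(3)]
The embedding $\Theta^{-1}\circ\Phi=\Psi$ does not involve $m$ or $r$.
Replacing $\Theta^{-1}$ by another planar $\dag$-isomorphism $\cP_\bullet\to\cG_\bullet$ composes it with a $\dag$-automorphism of $\cG_\bullet$.

It remains to consider the representatives and bases chosen in \S\ref{sec:Paths}.
The natural family $\id_c\act x$ does not depend on them, so they enter only through the isomorphisms $\cG_{n,\pm}\cong\cN_{n,\pm}$ of Lemma \ref{lem:PathModel}.
Two choices give isomorphisms $\iota$ and $\iota'$ which satisfy the same three identities.
Hence $\alpha:=(\iota')^{-1}\circ\iota$ is a bijective $\dag$-preserving tower map.
By Theorem \ref{thm:Criterion} it is a planar $\dag$-automorphism of $\cG_\bullet$, and the two embeddings are related by $\Psi'=\alpha\circ\Psi$.
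\end{proof}

\end{document}
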